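# RANDOM MAGNETIC IMPURITIES: THE EXACT LANDAU OSCILLATION AT HIGH ENERGY

Claude

*Autonomous unpublished manuscript*

**Abstract :** We determine, to exponential accuracy, the high energy density of states of a planar electron among Poisson distributed Aharonov-Bohm vortices of density $\rho$ and flux $\alpha\in(0,1/2]$. Its relative deviation from the free value is $2e^{-\pi E/\rho}[\cos(\pi\cot(\pi\alpha)E/\rho+2\pi\alpha)+o(1)]$. The integrated form of this law is proved for every $\alpha$, and the pointwise form outside a null set of Liouville numbers. The oscillation does not stop at $\alpha\simeq0.3-0.4$. Its damping rate is independent of the flux, and its period diverges only at $\alpha=1/2$.

## I. Introduction :

An electron ($e=m=\hbar=1$) moves in the plane among fixed impenetrable point vortices. Each carries $\alpha$ flux quanta, and their positions form a Poisson process of density $\rho$. By periodicity and reflection we may take $0<\alpha\le1/2$. Let $N(E)$ be the average number of states per unit area below $E$. Without vortices, $N'(E)=1/2\pi$. We ask when $N'$ has Landau oscillations, and what their exact form is.

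The closest earlier results are the following.

- Desbois, Furtlehner and Ouvry [1,2] expressed the average partition function through Brownian windings. They found shifted Landau levels as $\alpha\to0$ and a monotone density at $\alpha=1/2$. From simulations, a decorrelation ansatz and a fourth order expansion, they placed a transition between the two regimes at $\alpha_c\simeq0.35$ [2].
- The two-impurity term was later studied numerically and to sixth order in $\alpha$ [3].
- Semiclassical quantization predicts oscillations damped by fluctuations of the flux through the cyclotron orbit, for Gaussian fields [4] and for vortex arrays [5]. These arguments carry no error estimate.
- Mine and Nomura [6] review the rigorous results, which concern Lifshitz tails and the small time behaviour of the partition function.

Our result is the following.

**Theorem. (a) For every $0<\alpha\le1/2$, as $E/\rho\to\infty$,**
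$$N(E)=\frac{E}{2\pi}-\frac{\rho\,\alpha(1-\alpha)}2+\frac{\rho\sin\pi\alpha}{\pi^2}\,e^{-\pi E/\rho}\Big[\sin\Big(\frac{\pi E}{\rho}\cot\pi\alpha+\pi\alpha\Big)+o(1)\Big].\tag{1}$$
**(b) Suppose that $\alpha$ is rational, or that $\log(1/\mathrm{dist}(n\alpha,\mathbb Z))=o(n^2)$. Then $N$ is $C^\infty$ for $E/\rho$ above an absolute constant, and (1) can be differentiated any number of times. In particular**
$$N'(E)=\frac1{2\pi}\Big\{1+2e^{-\pi E/\rho}\Big[\cos\Big(\frac{\pi E}{\rho}\cot\pi\alpha+2\pi\alpha\Big)+o(1)\Big]\Big\}.\tag{2}$$

The condition in (b) holds for every non-Liouville $\alpha$. Under it, for $\alpha<1/2$, the high energy maxima of $N'$ are exactly one for each large integer $k$, at
$$E_k=\rho\,(2k-3\alpha)\tan\pi\alpha+o(\rho).\tag{3}$$
For every $\alpha<1/2$, (1) excludes a monotone density of states, so $\alpha_c=1/2$.

The exponent has a semiclassical reading in the spirit of [4,5]. A circular orbit of radius $R$ has average amplitude $\exp[2\pi iR\sqrt{2E}-\pi\rho R^2(1-e^{2\pi i\alpha})]$. Its stationary value in $R$ is $\exp[-\pi(1+i\cot\pi\alpha)E/\rho]$. A proof must show that no other orbit, however long, contributes as much. It must also account for diffraction on the vortices along the orbit, which fixes the phase.

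We proceed in three steps:

i) we continue the partition function across the imaginary time axis by making the vortex density complex (Section III);

ii) we compute its leading singularities by a cluster expansion along a large loop (Section IV);

iii) we invert the Laplace transform (Section V).

## II. Definition of the model :

### II.a Brownian representation

Put $\theta=2\pi\alpha$, $w_n=1-e^{in\theta}$ and $w=w_1$. For a loop $\gamma$ with winding function $n_\gamma$, let
$$W(\gamma)=\int\big(1-e^{i\theta n_\gamma(x)}\big)\,d^2x .$$
The integrand vanishes outside the convex hull of $\gamma$. By bounded convergence, $W$ is continuous in the uniform norm at every loop whose range has zero area.

The Feynman-Kac formula and the Poisson average give [1,2]
$$Z(t,\rho)=\int e^{-tE}dN(E)=\frac{\Phi(-\rho t)}{2\pi t},\qquad \Phi(\mu)=\mathbb E\,e^{\mu W},\tag{4}$$
where the expectation is over Brownian loops of unit duration. By reflection, $\Phi(\bar\mu)=\overline{\Phi(\mu)}$. Two points will be important:
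$$\mu_\pm=2\pi/w_{\pm1}=\pi(1\pm i\cot\pi\alpha).$$

We often cut a loop into $K$ steps of equal duration, with vertices $z_j$ and increments $\xi_j=z_{j+1}-z_j$. Let $o_j$ be the maximal deviation of step $j$ from its linear interpolation. Given the vertices, the steps are independent bridges. If each has variance parameter $\delta$, then $\mathbb E e^{c\,o_j^2/\delta}\le2$ for an absolute $c>0$.

### II.b Quantum Hamiltonian and complex time

Take finitely many vortices $x_i$ and an open disc $D$. Let $H\ge0$ be the hard-core Hamiltonian in $D$ with Dirichlet conditions. Its heat kernel is
$$e^{-tH}(z,z')=p_t(z,z')\,\mathbb E\big[1_{\gamma\subset D}\,e^{i\alpha\sum_i\Theta_i}\big],\tag{5}$$
where $p_t$ is the free kernel and $\Theta_i$ is the angle swept by the bridge around $x_i$. For ${\rm Re}\,t>0$ the spectral theorem gives $\|e^{-tH}\|\le1$ and $\|e^{-tH}(z,\cdot)\|_2^2\le1/(4\pi{\rm Re}\,t)$. So the kernel is holomorphic in $t$ and bounded by $1/(2\pi{\rm Re}\,t)$.

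We use a form of the Phragmén-Lindelöf argument of Davies and of Coulhon and Sikora [7].

**Lemma 1.** *Let $f$ be holomorphic for ${\rm Re}\,t>0$, with $|f(t)|\le M/{\rm Re}\,t$. Suppose $|f(t)|\le Mt^{-1}e^{-I/t}$ for $t>0$, where $I\ge0$. Then, with $v={\rm Re}(1/t)$,*
$$|f(t)|\le \frac{eM}{{\rm Re}\,t}(1+Iv)e^{-Iv}.$$

*Proof.* The function $u^{-2}f(1/u)e^{I(u-a)}$ has exponential type in ${\rm Re}\,u\ge a>0$. It is bounded by $M/a$ on the line ${\rm Re}\,u=a$ and on the real axis, hence in both quadrants. Take $u=1/t$ and $a=v/(1+Iv)$. ∎

### II.c Known results

i) $\mathbb EW=\pi\alpha(1-\alpha)$ [1,2].

ii) Every closed rectifiable curve satisfies the Banchoff-Pohl inequality [8]
$$4\pi\int n_\gamma^2\,d^2x\le{\rm length}(\gamma)^2.\tag{6}$$

iii) Consider a bridge of duration $T$, closed by its chord, with winding function $\nu$. Let $x$ be at distances $r,r'$ from its ends, and let $\phi\in(-\pi,\pi)$ be the signed angle that the chord subtends at $x$. With $\varrho=rr'/T$, the winding law [9] is
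$$\mathbb Ee^{i\alpha(\phi+2\pi\nu(x))}=e^{-\varrho\cos\phi}\sum_{l\in\mathbb Z}e^{-il\phi}I_{|l+\alpha|}(\varrho).$$
Inserting Schläfli's integral for the Bessel functions and summing two geometric series gives
$$1-\mathbb Ee^{i\theta\nu(x)}=\frac{\sin\pi\alpha}{\pi}\int_{\mathbb R}\frac{e^{-\alpha(s+i\phi)}}{1+e^{-s-i\phi}}\,e^{-\varrho(\cosh s+\cos\phi)}ds.\tag{7}$$

iv) The two-constants theorem: let $f$ be holomorphic with $|f|\le M$ in a domain, and $|f|\le m\le M$ on a segment in it. Then $|f|\le m^\vartheta M^{1-\vartheta}$ on any compact subset, with $\vartheta>0$ depending only on the geometry.

## III. Continuation of the partition function :

### III.a Complex density

Let $\Pi$ be the closed convex hull of the points $w_n/(2\pi n^2)$, $n\ne0$. It contains $0$. Put $\kappa(\rho)=\max_{\omega\in\Pi}{\rm Re}(-\rho\omega)\ge0$.

**Proposition 2.** *For $0<\epsilon<1/6$ there are $c_\epsilon,C_\epsilon>0$, independent of $\alpha$, with the following property. For each $K\ge2$, $Z$ continues holomorphically to the region*
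$$v={\rm Re}(1/t)>0,\qquad \kappa(\rho)<(1-6\epsilon)v,\qquad |\rho|-{\rm Re}\,\rho<c_\epsilon Kv,\tag{8}$$
*and there $|Z|\le C_\epsilon^K/{\rm Re}\,t$.*

*Proof.* Constants here depend only on $\epsilon$. Fix a mesh $h>0$ and cut the loop of duration $t$, based at $0$, into $K$ steps. Classify it by the data $\mathbf d=(p_j,m_j)$. Here $p_j\in h\mathbb Z^2$ is the centre of the grid square containing $z_j$, and
$$m_jh\le\sup_{\text{step }j}|\gamma-p_j|<(m_j+1)h .$$
Put $a=\sum|p_{j+1}-p_j|^2$ and $b=h^2\sum m_j^2$.

Let $U$ be the union of the discs with centres $p_j$ and radii $(m_j+2)h$. Inside $U$ the loop is homotopic to the polygon $P$ through the $p_j$, so $n_\gamma=n_P$ outside $U$. For $t,\rho>0$ we therefore have $Z=\sum_{\mathbf d}Z_{\mathbf d}$, with
$$Z_{\mathbf d}=\exp\Big(-\rho\int_{U^c}w_{n_P(x)}\,d^2x-\rho|U|\Big)\sum_{k\ge0}\frac{\rho^k}{k!}\int_{U^k}G_{\mathbf d}(t;x_1,\dots,x_k)\prod d^2x_i,\tag{9}$$
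$$G_{\mathbf d}=\frac1{2\pi t}\,\mathbb E\big[1_{\mathbf d}\,e^{i\theta\sum_in_\gamma(x_i)}\big].$$

By (5), $G_{\mathbf d}$ is a signed sum of $2^K$ kernels. Each is a product of $K$ semigroups $e^{-tH/K}$ separated by indicator functions of squares. So $G_{\mathbf d}$ is holomorphic for ${\rm Re}\,t>0$ and bounded by $2^KK/{\rm Re}\,t$, whatever the $x_i$.

For real $t$, use $|p_{j+1}-p_j|\le|\xi_j|+2h$ and $m_jh\le|\xi_j|+o_j+h$, together with
$$\mathbb E\exp\Big(\frac{(1-\epsilon)K}{2t}\sum|\xi_j|^2\Big)=\epsilon^{1-K}.$$
Markov's inequality gives $\mathbb P(\mathbf d)\le C^Ke^{-I/t}$, where $I=K[(\frac12-\epsilon)a+cb-CKh^2]_+$. Lemma 1 then gives, for complex $t$,
$$|G_{\mathbf d}|\le\frac{C^K}{{\rm Re}\,t}\exp\big\{-vK[(\tfrac12-2\epsilon)a+cb-CKh^2]\big\}.$$

The other factors in (9) contribute at most the exponential of
$$2\pi\kappa\int n_P^2+(|\rho|-{\rm Re}\,\rho)|U|\le\tfrac12\kappa Ka+(|\rho|-{\rm Re}\,\rho)(2\pi b+8\pi Kh^2),$$
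where we used (6). In the region (8), with $c_\epsilon$ small, we obtain
$$|Z_{\mathbf d}|\le\frac{C^K}{{\rm Re}\,t}\,e^{-cvK(a+b)+CvK^2h^2}.$$
The sum over $\mathbf d$ converges locally uniformly.

For fixed $t$, the set of $\rho$ allowed by (8) is convex and contains the positive axis. The continuation is therefore unique, and independent of $h$, $K$ and $\epsilon$. Choosing $h^2=1/(Kv)$ gives the bound. ∎

### III.b The domain of $\Phi$

We have continued $Z$ to all $(t,\rho)$ with $\kappa(\rho)<{\rm Re}(1/t)$. The identity $(t\partial_t-\rho\partial_\rho)(tZ)=0$ persists there. For fixed $\mu=-\rho t$, the allowed values of $u=1/t$ are those with ${\rm Re}[u(1-\mu\omega)]>0$ for all $\omega\in\Pi$. They form a convex cone, which is non-empty exactly when $1\notin\mu\Pi$. Hence **$\Phi$ is holomorphic on $\{\mu:1\notin\mu\Pi\}$.**

Now ${\rm Re}(2\pi n^2/w_n)=\pi n^2$ whenever $w_n\neq0$. So $\Pi$ lies in the convex hull of the points $1/\mu_\pm$ and the disc $\{{\rm Re}(1/\omega)\ge4\pi\}$. This hull lies in the disc $\{{\rm Re}(1/\omega)\ge\pi\}$. It meets the boundary only at $0$ and $1/\mu_\pm$, and at $1/\mu_\pm$ it has non-tangential corners.

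Thus $\Phi$ is holomorphic at every point of ${\rm Re}\,\mu\le\pi$ except $\mu_\pm$. For small $\eta$ it is also holomorphic in the sectors
$$0<|\mu-\mu_\pm|<\eta,\qquad|\arg(\mu_\pm-\mu)|<\pi/2+\eta.\tag{10}$$

We also need a bound at infinity. For $\Sigma\ge1$, let $T(\Sigma)=10\Sigma/m$, where $m$ is the smallest of $1$ and the nonzero $|w_n|$ with $n^2<4\Sigma$. We claim that, with an absolute constant $C_*$, $\Phi$ is holomorphic and satisfies
$$|\Phi(\mu)|\le e^{C_*\Sigma}|\mu|\qquad\text{for }|{\rm Re}\,\mu|\le\Sigma,\quad|{\rm Im}\,\mu|\ge T(\Sigma).\tag{11}$$

To see this, take $t=\Sigma-i\,{\rm Im}\,\mu$ and $\rho=-\mu/t$. Then $|\rho-1|\le2\Sigma/|t|\le m/5$, and
$$|\rho|-{\rm Re}\,\rho\le|\rho-1|^2\le4\Sigma v.$$
For $n^2<4\Sigma$ we have ${\rm Re}(\rho w_n)\ge|w_n|(|w_n|/2-|\rho-1|)\ge0$. For the other $n$ we use ${\rm Re}(-\rho w_n)\le|\rho|-{\rm Re}\,\rho$. Hence $\kappa\le v/2\pi$. Proposition 2 applies with $\epsilon=1/10$ and $K$ of order $\Sigma$, which proves (11).

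## IV. The leading singularity :

**Proposition 3.** *For $\alpha<1/2$ and small $\eta$, as $\mu\to\mu_+$ in the sector (10),*
$$\Phi(\mu)=\big(-e^{-2\pi i\alpha}+o(1)\big)\frac{\mu_+}{\mu_+-\mu}.\tag{12}$$
*For $\alpha=1/2$, where $\mu_+=\mu_-$, the right side is doubled.*

Throughout this section $d=|\mu-\mu_+|$ is small and $\beta=\mu w$, so that $\beta$ is near $2\pi$.

### IV.a Reduction to loops near a circle

Let $\mathbb P_y$ be the law of a Brownian loop on $[0,1]$ with variance parameter $1/y$, pinned by $\gamma(0)=\gamma(1)=1$ and $\gamma(1/2)=-1$. For the standard loop, the variable $y=|z(1/2)-z(0)|^2/4$ is exponential with rate $8$. Conditioning on it and rescaling gives
$$\Phi(\mu)=\int_0^\infty8e^{-8y}\,\mathbb E_y e^{\mu yW}\,dy.\tag{13}$$

Let $I=\frac12\int_0^1|\dot\gamma|^2$. From $|w_n|\le|n||w|$ and (6),
$${\rm Re}\,\mu_+W\le|\mu_+W|\le2\pi\int|n_\gamma|\le2\pi\int n_\gamma^2\le\tfrac12{\rm length}^2\le I.\tag{14}$$
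Equality throughout forces constant speed and $|n_\gamma|\le1$, and the convex hull then has area at least ${\rm length}^2/4\pi$. By the isoperimetric theorem, $\gamma$ runs once round a circle. So $\gamma$ is $\gamma_0(s)=e^{2\pi is}$ or its mirror image. The mirror image gives equality only for $\alpha=1/2$. In that case the two circles contribute equally, which explains the doubling. We write the proof for $\alpha<1/2$.

Close each half of the loop by the segment $[-1,1]$ and apply (6) to each half. This gives $|\mu_+W|\le0.6\,I+C$. Apply this to the polygon with $K_0$ steps, whose $W$ differs from $W(\gamma)$ by at most $2\pi\sum(|\xi_j|+o_j)^2$. For $K_0$ large and fixed, Gaussian integration yields
$$\mathbb E_y\,e^{\frac32y|\mu_+W|}\le Ce^{Cy}.\tag{15}$$

The laws $\mathbb P_y$ obey Schilder's large deviation principle with rate $I-8$. By (15) and the continuity of $W$ at finite-energy loops, Varadhan's upper bound applies [10]. With (14), it shows that (13) converges absolutely for $|\mu|<|\mu_+|$.

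Now let $\mathcal G=\{\|\gamma-\gamma_0\|_\infty<\epsilon\}$. Outside $\mathcal G$, the supremum of ${\rm Re}\,\mu_+W-I$ is attained, because of the bound $0.6I+C$. It is therefore negative. Using (15) again to vary $\mu$, we get for small $d$
$$e^{-8y}\,\mathbb E_y\big[1_{\mathcal G^c}|e^{\mu yW}|\big]\le C'e^{-c'y}.\tag{16}$$

**Parameters.** Fix $\frac\pi2-\pi\alpha<\psi<\psi_1<\psi_2<\frac\pi2$ and put
$$\mathcal U=\{\tfrac18<|u|<8,\ |\arg u|<\psi_2\},\qquad\mathcal U'=\{\tfrac14<|u|<4,\ |\arg u|<\psi_1\}.$$
We cut the loop into $K$ steps, with $K$ a power of $2$, and take $y=uLK$ with $u\in\mathcal U$. We first choose $\epsilon$ small, then $L$ large, and finally $K$ large and $d$ small. Constants $C,c$ depend only on $\alpha$, while $C',c'$ may also depend on $\epsilon$ and $L$. We write $A=C'e^{Cd^2LK}$.

### IV.b The mean field

Let $\mathcal A=\frac12\sum{\rm Im}(\bar z_jz_{j+1})$ be the signed area of the polygon. Put $Q=W-w\mathcal A$ and
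$$\langle X\rangle=\mathbb E_y[e^{\beta y\mathcal A}X]\,/\,\mathbb E_ye^{\beta y\mathcal A}.$$
The vertices now carry the Gaussian weight $e^{-yS_\beta}$, where $S_\beta=\frac K2\sum|\xi_j|^2-\beta\mathcal A$.

On each half of the loop, the critical polygon obeys $\xi_{j+1}/\xi_j=(2K+i\beta)/(2K-i\beta)$. The Fourier modes around it have eigenvalues
$$1-\frac\beta{2K}\cot\frac{2\pi k}K,\qquad0<k<K/2,$$
relative to $\beta=0$. These lie within $|\beta|/4\pi$ of $1$. Their product tends to $\sin(\beta/4)/(\beta/4)$. Hence
$$8e^{-8y}\,\mathbb E_ye^{\beta y\mathcal A}=D_K(\beta)\,e^{-y\sigma_K(\beta)},\tag{17}$$
$$D_K\to\frac{8(\beta/4)^2}{\sin^2(\beta/4)},\qquad\sigma_K=2\beta\cot\Big(\frac K2\arctan\frac\beta{2K}\Big)=\sigma+O(K^{-2}),$$
where $\sigma=2\beta\cot(\beta/4)=\pi w(\mu_+-\mu)(1+O(d))$.

For real $y$, let $\mathbb Q_y$ be the tilted probability at $\beta_K=2K\tan(\pi/K)=2\pi+O(K^{-2})$. Its mean is the regular polygon $\gamma_K$ inscribed in $\gamma_0$. Its covariance is at most a constant times that of $\mathbb P_y$. Let $e_j$ be $K$ times the diameter of the range of $\gamma-\gamma_K$ on step $j$. Gaussian comparison gives, for every set $S$ of steps,
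$$\mathbb E^{\mathbb Q_y}\exp\Big(c\,\frac yK\sum_{j\in S}e_j^2\Big)\le C^{|S|},\qquad\mathbb Q_y(\mathcal G^c)\le Ce^{-c\epsilon^2y}.\tag{18}$$

We need two comparisons with this measure.

i) For real $y$,
$$|\langle X\rangle|\le A\,\|X\|_{L^2(\mathbb Q_y)}.\tag{19}$$
This follows from Cauchy-Schwarz and (17), since the terms linear in $\beta-\beta_K$ cancel in the exponent.

ii) Let $y$ be complex, and let $X$ depend only on the endpoints of the steps in $S$. Then
$$|\langle X\rangle|\le A\,C^{|S|}\,\mathbb E^{\mathbb Q_{c|y|}}|X|.\tag{20}$$
Indeed, use coordinates in which the vertices are standard Gaussian under $\mathbb Q_{|y|}$. The quadratic part of $yS_\beta$ is then $e^{i\arg y}(1+O(d+K^{-2}))$ in operator norm. Its linear part has norm $O((d+K^{-2})|y|^{1/2})$. The marginal on a subspace of dimension $k\le4|S|$ is a complex Gaussian whose covariance is the compression of the inverse quadratic form. Its modulus is at most $AC^k$ times a centred real Gaussian density of covariance $C$. This is (20).

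### IV.c Cluster expansion along the loop

**Local terms.** An *arc* $J$ is a set of at most $K/4$ consecutive steps, from $z_a$ to $z_b$. Close it by its chord. Let $\nu_J$ be the resulting winding function and $\mathcal A_J$ the signed area of its polygon. Let $\tau_J$ be the indicator of the triangle $(0,z_a,z_b)$. Define
$$Q_J=\int e^{i\theta\tau_J}\big(1-e^{i\theta\nu_J}\big)d^2x-w\mathcal A_J .$$
The integrand is supported in the convex hull of the arc, so
$$|yQ_J|\le CL\frac{|J|}K\sum_{j\in J}(1+e_j^2).\tag{21}$$

Let $n_j$ be the winding function of step $j$ closed by two segments through the origin. It vanishes outside the angular sector swept by that step, and $n_\gamma=\sum n_j$. If the triangle is positively oriented, then $\sum_Jn_j=\tau_J+\nu_J$, and
$$Q_J=\int\big(1-e^{i\theta\sum_Jn_j}\big)d^2x-\frac w2\sum_{j\in J}{\rm Im}(\bar z_jz_{j+1}).\tag{22}$$

Define $\Delta_J$ by $Q_J=\sum_{J'\subset J}\Delta_{J'}$, the sum being over arcs. Thus $\Delta_J$ is the second difference of $Q_J$ under removal of the first and last steps.

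Suppose $|J|\ge3$, and that the whole last step lies at larger polar angles than the whole first step. Then (22) applies to all four terms of $\Delta_J$. The two extreme $n_j$ have disjoint supports, so $\Delta_J=0$. On $\mathcal G$ this ordering holds in two cases:

- when $|J|>\ell$, where $\ell$ is a power of $2$ with $C_0\epsilon K\le\ell<2C_0\epsilon K$ and $C_0$ is a large absolute constant;
- when $\sum_Je_j\le c_1|J|$, where $c_1$ is a small absolute constant.

For the second case, take $s$ in the first step and $s'$ in the last. Then $\gamma(s')-\gamma(s)$ is within $c_1|J|/K$ of $\gamma_K(s')-\gamma_K(s)$. This gives ${\rm Im}(\overline{\gamma(s)}\gamma(s'))\ge(c-C\epsilon-Cc_1)|J|/K>0$.

Put $\Sigma_m=\sum_{|J|=m}Q_J$. On $\mathcal G$,
$$\sum_J\Delta_J=\Sigma_\ell-\Sigma_{\ell-1}=Q.\tag{23}$$
The first equality is telescoping. For the second, use (22). For each $x$, the steps with $n_j(x)\ne0$ lie in a window of fewer than $\ell$ steps. Arcs cutting this window cancel between the two sums, and $\Sigma_\ell$ has one more arc containing it.

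**The expansion.** For a set $S$ of steps, let
$$V(S)=\mu y\sum_{J\subset S}\Delta_J,\qquad F_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}e^{V(S')}.$$
By (23), $e^{\mu yQ}=\sum_SF_S$ on $\mathcal G$. Moreover $F_S=\prod F_I$, where $I$ runs over the connected components of $S$. We write $\#S$ for their number.

Let $X_I=C\epsilon L\sum_I(1+e_j^2)$. For $S'\subset I$,
$$|V(S')|\le\min(1,|I|/\ell)\,X_I.\tag{24}$$
If $|I|\le\ell$, this holds everywhere by (21). For longer $I$ it holds on $\mathcal G$. To see this, divide the loop into blocks $B_i$ of $\ell$ steps. Then
$$V(S')=\sum_iV\big(S'\cap(B_i\cup B_{i+1})\big)-\sum_iV(S'\cap B_i),$$
and (21) bounds each term. It follows from (24) that
$$|F_I|\le2^{|I|}\frac{|I|}\ell\,e^{X_I}.\tag{25}$$

We now improve (25) on $\mathcal G$. Call a step of $I$ *bad* if it lies in an arc $J\subset I$ with $\sum_Je_j>c_1|J|$. Such arcs have a subcover with overlap at most two. By Cauchy-Schwarz there are at most $2c_1^{-2}\sum_Ie_j^2$ bad steps. Let $g$ be the number of the remaining, *good*, steps.

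A good step contributes to $V$ only through arcs of length $1$ or $2$, each giving $O(L/K)$. Choose at least $g/3$ pairwise non-adjacent good steps. The alternating sum over these steps factorizes, and therefore
$$|F_I|\le2^{|I|}(CL/K)^{g/3}e^{X_I},$$
with at least one full factor $CL/K$ if $g\ge1$. Using (25) when $g=0$, we get for any fixed $\lambda$ and large $K$
$$|F_I|\le\frac{C'}K\,4^{|I|}\exp\Big(X_I-\lambda L|I|+2\lambda Lc_1^{-2}\sum_Ie_j^2\Big).$$
Take $\lambda$ small enough for (18) to apply, then $\epsilon$ small and $L$ large. This gives
$$\|1_{\mathcal G}F_S\|_{L^2(\mathbb Q_y)}\le(C'/K)^{\#S}e^{-cL|S|}.\tag{26}$$

For $|S|\le\epsilon^3K$, the bounds (25) and (18) and Hölder's inequality give the same estimate for $1_{\mathcal G^c}F_S$, with an extra factor $C'e^{-c'K}$. There are at most $K$ components of each length, so
$$\sum_S(C'/K)^{\#S}2^{-|S|}\le e^{C'}.\tag{27}$$
Define
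$$f_K(y,\mu)=\sum_{|S|\le\epsilon^3K}\langle F_S\rangle.$$
By (19), for real $y$ and $|S|\le\epsilon^3K$,
$$|\langle F_S\rangle|\le A(C'/K)^{\#S}e^{-cL|S|},\qquad\big|\langle1_{\mathcal G}e^{\mu yQ}\rangle-f_K\big|\le Ae^{-c'K}.\tag{28}$$

### IV.d Complex values of $y$

We show that, for $|S|\le\epsilon^3K$, $\langle F_S\rangle$ is holomorphic for $y\in LK\,\mathcal U$, with
$$|\langle F_S\rangle|\le A(C'/K)^{\#S}\big(C_\epsilon e^{C\epsilon L}\big)^{|S|}.\tag{29}$$

In each $F_I$, replace $\mu y$ by an independent variable $\zeta_I$ with $|\zeta_I|\le CLK\ell/|I|$. Since $F_I$ vanishes at $\zeta_I=0$, Schwarz's lemma supplies the factor $\prod|I|/\ell$. It remains to bound $\langle\prod_Je^{\zeta Q_J}\rangle$ by $A(C_\epsilon e^{C\epsilon L})^{|S|}$. Here $J$ runs over the components of a subset of $S$, and $|\zeta|\le C\epsilon LK^2/|J|$.

Fix the vertices. Each step is a bridge of duration $\delta=1/(yK)$, and $|\delta|$ is comparable to $h^2=1/(LK^2)$. Classify step $j$ by the integer $m_j\ge0$ with
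$$m_jh\le\sup_{\text{step }j}|\gamma-z_j|-|\xi_j|<(m_j+1)h.$$
Then $\nu_J$ is supported in a disc $B$ of radius $\sum_J(|\xi_j|+(m_j+1)h)$.

Expand $\exp(-\zeta\int_Be^{i\theta\tau_J}e^{i\theta\nu_J})$ in powers of $\zeta$. This writes $e^{\zeta Q_J}$ as a superposition of phases $e^{i\theta\sum_i\nu_J(x_i)}$, with total variation at most
$$e^{C|\zeta||B|}\le\exp\Big(C\epsilon\sum_{j\in J}\big[|\xi_j|^2/h^2+(m_j+1)^2\big]\Big).$$

Each phase factorizes over the steps, up to a phase fixed by the vertices. By (5), the expectation for one step, multiplied by $p_\delta(z_j,z_{j+1})$, is a constant phase times a difference of two heat kernels. For real $\delta$ it is at most $C\delta^{-1}\exp[-(|\xi_j|^2/2+cm_j^2h^2)/\delta]$. Apply Lemma 1 and divide by $p_\delta$. For complex $y$ the one-step expectation is then at most
$$C(1+|\xi_j|^2/h^2+m_j^2)\,e^{-cm_j^2}.$$

For small $\epsilon$ the sums over the $m_j$ converge. The conditional expectation is thus holomorphic in $y$ and bounded by $\prod_SC_\epsilon e^{C\epsilon LK^2|\xi_j|^2}$. Since $K|\xi_j|\le2\pi+e_j$, the estimates (20) and (18) give (29).

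Apply the two-constants theorem to (28) and (29). On $LK\,\mathcal U'$ the factor per step is at most $C_\epsilon e^{(C\epsilon-\vartheta c)L}$. This is below $1/2$ for $\epsilon$ small and $L$ large. By (27),
$$|f_K(y,\mu)|\le A\qquad\text{for }y\in LK\,\mathcal U'.\tag{30}$$

### IV.e The diffraction phase

Fix a real $u\in\mathcal U'$ and let $K\to\infty$. We show that, in $\mathbb Q_y$-probability,
$$yQ\to q=2(\tfrac12-\alpha)e^{i\pi\alpha}\sin\pi\alpha.\tag{31}$$

On $\mathcal G$, a term $\Delta_J$ with $|J|\ge3$ is nonzero only if $\sum_Je_j^2>c_1^2|J|$. By (18), (21) and (23), the $L^1$ norm of $1_{\mathcal G}\,y(Q-\Sigma_m+\Sigma_{m-1})$ is therefore at most $C'2^{-m}$.

Fix $m$ and dilate the plane by $\sqrt{yK}$. By the eigenvalues in IV.b, the covariances of the dilated increments differ from those of independent standard ones by $O(K^{-1}\log K)$. After rotation, two disjoint arcs of length $m$ thus converge to independent Brownian motions $X$ on $[0,m]$, with drift $2\pi\sqrt{uL}$ along the real axis. The triangle becomes the vertical half-strip above the chord.

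Let $\hat Q_m$ be the corresponding limit of $KyQ_J$. These variables are bounded in $L^4$ by (21). The variance of $y\Sigma_m=K^{-1}\sum_JKyQ_J$ therefore tends to zero, and $y\Sigma_m\to\mathbb E\hat Q_m$. Together with the tail bound, this shows that $yQ$ converges to
$$\lim_m(\mathbb E\hat Q_m-\mathbb E\hat Q_{m-1})=\lim_T\mathbb E\hat Q_T/T.$$

The area term in $\hat Q_T$ has mean zero, by reflection. Replace the half-strip by the half-plane to the left of the chord. Outside an exponentially unlikely event, this affects only points with ${\rm Re}\,x<{\rm Re}X_0$ or ${\rm Re}\,x>{\rm Re}X_T$. Such a point has $\nu(x)\neq0$ only if it lies in the convex hull of the part of the path on the same side. Because of the drift, these two hulls have bounded mean area. The error is thus $O(1)$.

Now use (7), and put $\zeta=s+i(\phi-\pi\,{\rm sgn}\,\phi)$. On both sides of the chord,
$$e^{i\theta\tau}\big(1-\mathbb Ee^{i\theta\nu}\big)=\frac{e^{i\pi\alpha}\sin\pi\alpha}\pi\int\frac{e^{(\frac12-\alpha)\zeta}}{2\sinh(\zeta/2)}\,e^{-\varrho(\cosh s+\cos\phi)}ds.$$
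Pair $x$ with its mirror image in the chord, and $s$ with $-s$. This keeps only the part even in $\zeta$.

Substitute $e^s=r't/(r(T-t))$. The measure $e^{-\varrho(\cosh s+\cos\phi)}ds\,d^2x$ becomes $2\pi\,dt$ times the law of the bridge at time $t$. Hence
$$\mathbb E\hat Q_T=2e^{i\pi\alpha}\sin\pi\alpha\int_0^T\mathbb E\,\frac{\sinh((\frac12-\alpha)\zeta_t)}{2\sinh(\zeta_t/2)}\,dt+O(1),\qquad e^{\zeta_t}=\frac{(X_T-X_t)/(T-t)}{(X_t-X_0)/t}.$$
The integrand is bounded for $|{\rm Im}\,\zeta_t|\le\pi$. By the law of large numbers, $\zeta_t\to0$ when $t$ and $T-t$ are large. This proves (31).

We have $\mu_+q=2\pi i(\frac12-\alpha)$. By (26) and (27), $1_{\mathcal G}e^{\mu_+yQ}$ is bounded in $L^2(\mathbb Q_y)$. By (17), the density of $\langle\cdot\rangle$ at $\mu_+$ with respect to $\mathbb Q_y$ tends to $1$ in $L^2$. So (28) gives
$$f_K(uLK,\mu_+)\to e^{\mu_+q}=-e^{-2\pi i\alpha}.\tag{32}$$
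By (30) and Vitali's theorem, this holds locally uniformly for $u\in\mathcal U'$.

### IV.f Rotation of the contour

Put $g_K=D_Ke^{y(\sigma-\sigma_K)}f_K$. By (16), (17) and (28), for real $y\in LK\,\mathcal U'$ and small $d$,
$$8e^{-8y}\,\mathbb E_ye^{\mu yW}=e^{-\sigma y}g_K+O(e^{-c'y}).$$
Thus, by (13), $\Phi$ equals $\sum_K\int_{LK}^{2LK}e^{-\sigma y}g_K\,dy$ up to a function holomorphic near $\mu_+$.

The same estimate gives $g_K-g_{2K}=O(e^{-c'K})$ on their common real interval. By (30) and the two-constants theorem, for $d$ small, such a bound also holds on the arc $|y|=2LK$, $|\arg y|\le\psi$.

Move each segment of integration to the ray $\arg y=\psi$, or each to the ray $\arg y=-\psi$. The connecting arcs involve the differences $g_K-g_{2K}$, so they add a function holomorphic near $\mu_+$. Hence
$$\Phi(\mu)=\int_{\arg y=\pm\psi}e^{-\sigma y}g(y,\mu)\,dy+O(1),\qquad|g|\le C'e^{Cd^2|y|},$$
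where $g=g_K$ on the $K$-th segment. This formula holds by continuation wherever ${\rm Re}(\sigma e^{\pm i\psi})\ge c|\sigma|$. Since $|\arg w|=\frac\pi2-\pi\alpha<\psi$, the two rays cover the sector (10) for small $\eta$.

Cauchy's estimate on the disc $d\le|y|^{-1/2}$ shows that $g(y,\mu)-g(y,\mu_+)\to0$ when $|y|\to\infty$ with $d|y|$ bounded. Also $D_K(2\pi)\to2\pi^2$. Dominated convergence and (32) now give
$$\sigma\Phi(\mu)\to-2\pi^2e^{-2\pi i\alpha}.$$
Since $\sigma\sim\pi w(\mu_+-\mu)$ and $\mu_+=2\pi/w$, this is (12). ∎

## V. The density of states :

By scaling we take $\rho=1$. From (4),
$$N(E)=\frac1{2\pi i}\int_{{\rm Re}\,\mu=-1}\frac{\Phi(\mu)}{2\pi\mu^2}\,e^{-\mu E}d\mu\tag{33}$$
at continuity points of $N$, the integral being a principal value.

### V.a Every flux

Since $N$ is nondecreasing, $N(E)$ lies between its averages over $[E-s,E]$ and $[E,E+s]$. Take $s=e^{-4E}$. Averaging multiplies the integrand of (33) by a factor that is $1+O(s)$ on bounded sets. In vertical strips this factor is $O(\min(1,1/s|\mu|))$.

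By Section III.b we can move the contour to ${\rm Re}\,\mu=\pi+\eta_1$, for some $\eta_1>0$, except for two indentations. These pass to the left of $\mu_\pm$, inside the sectors (10), at distance $1/E$. There are three contributions.

i) The double pole at $0$ gives $(E-\mathbb EW)/2\pi+O(s)$.

ii) By (11), the vertical line gives $O(e^{-(\pi+\eta_1)E}\log(1/s))=o(e^{-\pi E})$.

iii) By (12), the indentation at $\mu_+$ gives
$$-\frac{e^{-2\pi i\alpha}}{2\pi\mu_+}\,e^{-\mu_+E}+o(e^{-\pi E}).$$
The error estimate is the usual one of singularity analysis [11]: along the indentation, $\int|e^{-(\mu-\mu_+)E}|\,|d\mu|/|\mu-\mu_+|$ is bounded. The point $\mu_-$ gives the complex conjugate.

Since $\mu_+=\pi e^{i(\pi/2-\pi\alpha)}/\sin\pi\alpha$, both averages have the expansion (1). This proves (a).

### V.b Differentiability

Under the hypothesis of (b), $\log T(\Sigma)=o(\Sigma)$. For any $p$, the bound (11) then allows us to bend the two ends of the contour in (33) onto the curve ${\rm Re}\,\mu=p\log|{\rm Im}\,\mu|$. On this curve the integrand is
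$$O\big(|\mu|^{-1}e^{-(E-C_*){\rm Re}\,\mu}\big).$$
For $E>C_*+1$ and $p>k$, the integral can therefore be differentiated $k$ times. The bent ends still contribute $O(e^{-(\pi+\eta_1)E})$. Each derivative multiplies the contributions of the indentations by $-\mu_\pm$. This proves (b).

In particular,
$$N''(E)=-\frac{e^{-\pi E}}{\sin\pi\alpha}\big[\sin(\pi E\cot\pi\alpha+3\pi\alpha)+o(1)\big].$$
For $\alpha<1/2$, the expansion of $N'''$ shows that the large zeros of $N''$ are simple. This gives (3).

## VI. Conclusion

At high energy the Landau oscillation has period $2\rho\tan\pi\alpha$ and relative envelope $2e^{-\pi E/\rho}$. As $\alpha\to0$ the period tends to the mean field $2\pi\alpha\rho$. As $\alpha\to1/2$ it diverges, and the maxima move out to energies where the envelope is negligible. At $\alpha=1/2$ the oscillation is replaced by $2\pi N'(E)=1-(2+o(1))e^{-\pi E/\rho}$.

This suggests why a transition was seen at $0.3-0.4$. Extrapolated to $k=1$, (2) and (3) give a first maximum of relative height
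$$2\cos(\pi\alpha)\exp[-\pi(2-3\alpha)\tan\pi\alpha].$$
This is about $1\%$ at $\alpha=0.3$, $0.3\%$ at $\alpha=0.35$ and $0.03\%$ at $\alpha=0.4$. The extrapolation is only indicative, since the theorem is asymptotic at fixed $\alpha$.

Our result does not address the sign change of the specific heat correction found in [2], the low energy spectrum, or transport. It also leaves open whether $N$ is differentiable for the exceptional Liouville fluxes.
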